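\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{R}}
\newcommand{\uni}{{\rm uni}}
\newcommand{\RP}{{\rm RP}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}

\begin{document}

\title{A unirationality criterion for algebraic groups and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group scheme of finite type over a field $k$ of characteristic exponent $p$. If $[k:k^p]\le p$, we show that $G$ is unirational exactly when every invertible sheaf on every normal $G$-variety is $G$-invariant. This fails over each field with $[k:k^p]>p$. Over an arbitrary field, the groups with this invariance property are the smooth, connected and affine groups whose Picard group over the separable closure is finite. As an application, we describe the largest unirational subgroup of a smooth, connected, affine and commutative group, when $[k:k^p]=p$, by means of a single invertible sheaf.
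\end{abstract}

\setcounter{section}{-1}\maketitle
\tableofcontents

\section{Introduction}

The base field $k$ is arbitrary, with characteristic exponent $p$ and separable closure $k_s$. When $k$ is algebraically closed, C., F. and J.B. Sancho de Salas \cite[Thm. 6.1]{SSS} characterized the affine groups, among the smooth and connected ones, by the following property:
\begin{center}
(I)\quad {\sl Every invertible sheaf on every normal $G$-variety is $G$-invariant.}
\end{center}
They noted that their result extends to perfect fields and breaks down over imperfect ones. Our main result (Theorem \ref{main}) determines the groups that satisfy (I), with no hypothesis on the field or on the group scheme of finite type $G$:

{\sl Property {\rm (I)} holds if and only if $G$ is smooth, connected and affine and $\Pic(G_{k_s})$ is finite. If $[k:k^p]\le p$, it holds if and only if $G$ is unirational. If $[k:k^p]>p$, it holds for some two-dimensional group which contains no rational curve.}

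Over a perfect field the unirational groups are the smooth, connected and affine ones. So we recover the characterization of \cite{SSS}, with smoothness and connectedness as conclusions instead of hypotheses. The condition $[k:k^p]\le p$ also covers all local and global fields, and by the last assertion it is optimal.

The proof has three ingredients. The first relates (I) to the Picard group (Section \ref{secPic}). Gabber proved that a unirational group has a finite Picard group, consisting of translation invariant sheaves. Rosengarten showed that, over a separably closed field, finiteness of $\Pic(G)$ gives $\Pic(G\times H)=\Pic(G)\times\Pic(H)$ for connected linear groups $G,H$ (\cite[Thms. 1.3 and 2.3]{R1}). We adapt his argument to normal varieties, descend it to $k$, and prove a converse by a boundedness argument. Families of invertible sheaves on unipotent groups were studied earlier by Achet \cite{Achet}. For a general connected affine group, only some power of each invertible sheaf is invariant (see \cite[Lemma 2.9]{Brion2}); the corresponding affineness criterion, that $\Pic(G)$ be torsion, is in \cite{R2}.

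The second ingredient is a blow-up which produces, for any non-smooth affine group, a regular $G$-variety with a rigid divisor that is not $G$-stable (Section \ref{secSmooth}).

The third is an explicit pairing for commutative groups of exponent $p$ (Section \ref{secPairing}). It is modelled on the duality of Kato \cite{Kato} and Suzuki \cite{Suzuki} for relatively perfect groups, with which Overkamp and Suzuki \cite{OS} proved that, for $[k:k^p]=p$, a connected commutative wound unipotent group is unirational exactly when its dual is \'etale. Our version uses only semilinear algebra and stays among schemes of finite type. Rosengarten's theorem on extensions of unirational groups \cite{R4} reduces the general case to this one.

As an application, we give an analogue for imperfect fields of the description of the affine part of a group in \cite[Rem. 8.4]{SSS}. If $[k:k^p]=p$ and $G$ is smooth, connected, affine and commutative, then its largest unirational subgroup $G_\uni$ is the largest smooth subgroup that leaves a certain invertible sheaf invariant (Theorem \ref{uni}). It is enough that $G/G_\uni$ have nilpotency class less than $p$; we do not settle the case of higher class. This application, unlike the main theorem, uses the duality just mentioned, together with a descent result proved in Section \ref{secRP}.

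Section \ref{secNot} only fixes the conventions and collects known results.

\section{Notations and definitions}\label{secNot}

We fix an algebraic closure $\bar k\supset k_s$. An {\it algebraic group} is a group scheme of finite type over $k$. A {\it variety} is a separated and geometrically integral $k$-scheme of finite type. Normal or regular varieties are not assumed to be geometrically normal. An algebraic group is {\it unirational} if it is a variety dominated over $k$ by an open subset of an affine space. It is then smooth, connected and affine, and the converse holds if $k$ is perfect (\cite[18.2]{Borel}).

$\bullet$ Let $\tau\colon G\times X\to X$ be an action. As in \cite{SSS}, an invertible sheaf $\cL$ on $X$ is {\it $G$-invariant} if $\tau^*\cL\simeq\cM\boxtimes\cL$ for some invertible sheaf $\cM$ on $G$. In that case $\tau_g^*\cL_K\simeq\cL_K$ for every field $K\supset k$ and every $g\in G(K)$.

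$\bullet$ We use Rosenlicht's results on units \cite{Rosenlicht}. A unit on a product of pointed varieties $(X,x)\times(Y,y)$ which equals $1$ on $x\times Y$ and on $X\times y$ is $1$. A unit on a smooth connected group with value $1$ at the origin is a character, and the characters form a finitely generated group.

$\bullet$ If $G$ is smooth, connected and affine, then $G_{\bar k}$ is rational, so
\begin{equation}\label{product}
\Pic(G_{\bar k}\times Y)=\Pic(G_{\bar k})\times\Pic(Y)
\end{equation}
for every smooth $\bar k$-variety $Y$ (\cite[Prop. 5.1]{SSS}). If $G$ is moreover unipotent, then $G_{\bar k}$ is an affine space, so the units of $G$ are constant over every extension of $k$.

$\bullet$ For a matrix or a vector $N$, we write $N^{(p)}$ for the result of raising its entries to the $p$-th power. Weil restriction is denoted by $\Res_{k'/k}$.

\begin{thm}[Gabber, {\cite[Thm. 1.3]{R1}}]\label{gabber}
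The Picard group of a unirational algebraic group is finite.
\end{thm}

\begin{thm}[Rosengarten]\label{ros}
\

{\rm (1) (\cite[Thm. 1.6 and \S7]{R3})} The largest unirational subgroup $G_\uni$ of a smooth algebraic group $G$ is normal, and its formation commutes with separable field extensions.

{\rm (2) (\cite[Thm. 2.4]{R4})} If $[k:k^p]=p>1$, an extension of a unirational group by a unirational group is unirational.
\end{thm}

\begin{cor}\label{quotient}
Assume $[k:k^p]=p>1$ and let $G$ be smooth, connected and affine. Then $Q=G/G_\uni$ is unipotent, and every morphism from a unirational $k_s$-variety to $Q_{k_s}$ is constant.
\end{cor}

\begin{proof}
Tori are unirational, so $G_\uni$ contains a maximal torus and $Q$ is unipotent. The inverse image of $Q_\uni$ in $G$ is unirational by (2). Hence $Q_\uni=1$, and the same holds over $k_s$ by (1). Finally, the image of a unirational $k_s$-variety, translated so as to contain the origin, generates a unirational subgroup.
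\end{proof}

\section{Invariance of invertible sheaves and the Picard group}\label{secPic}

In this section $G$ is smooth, connected and affine. The first half of the next proof follows \cite[Lemma 2.2]{R1}.

\begin{lem}\label{seesaw}
Assume $k=k_s$. Let $X$ be a normal variety and $T\subset X(k)$ a dense subset. An invertible sheaf $\cN$ on $G\times X$ which is trivial on $1\times X$ and on $G\times x$ for all $x\in T$ is trivial.
\end{lem}

\begin{proof}
Suppose first that $X$ is smooth, and fix a generator $e$ of $\cN|_{1\times X}$. By \eqref{product}, $\cN_{\bar k}$ has a generator $s\in\bar k\otimes_kH^0(G\times X,\cN)$, and we may assume that it restricts to $e$. For $x\in T$, let $s_x$ be a generator of $\cN|_{G\times x}$ with $s_x(1)=e(x)$. Then $s|_{G\times x}=\chi_xs_x$ for a character $\chi_x$ of $G_{\bar k}$.

Since $\bar k/k$ is purely inseparable, each character of $G_{\bar k}$ has a power defined over $k$. So the characters of $G$ have finite index among those of $G_{\bar k}$. After replacing $T$ by a dense subset and dividing $s$ by a character, we may assume that $s|_{G\times x}$ is defined over $k$ for all $x\in T$. Write $s=\sum e_i\otimes s_i$, where $\{e_i\}$ is a $k$-basis of $\bar k$ with $e_0=1$. For $i\ne0$, the section $s_i$ vanishes on $G\times T$, so it is zero. Thus $s_0$ generates $\cN$.

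In general, this shows that $\cN$ is trivial over the smooth locus of $X$. As $G\times X$ is normal, $\cN\simeq\cO(G\times D)=p_2^*\cO_X(D)$ for some Weil divisor $D$ on $X$. Restricting to $1\times X$ gives $\cO_X(D)\simeq\cO_X$.
\end{proof}

\begin{prop}\label{finite}
If $\Pic(G_{k_s})$ is finite, then $G$ satisfies {\rm (I)}.
\end{prop}

\begin{proof}
Let $\cL$ be an invertible sheaf on a normal $G$-variety $X$. The sheaf $\cN=\tau^*\cL\otimes p_2^*\cL^{-1}$ is canonically trivialized along $1\times X$. The variety $X_{k_s}$ is normal, and the class of $\cN|_{G\times x}$ is constant for $x$ in some dense subset of $X(k_s)$. By Lemma \ref{seesaw}, there is an isomorphism $\cN_{k_1}\simeq p_1^*\cM$, where $k_1/k$ is a finite Galois extension and $\cM$ is an invertible sheaf on $G_{k_1}$. We may assume that $X$ has a $k_1$-point $x$. Trivialize $\cM$ at the origin, and multiply the isomorphism by a unit of $X_{k_1}$ so that it respects the trivializations along $1\times X$.

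For $\sigma\in\operatorname{Gal}(k_1/k)$, the descent datum of $\cN_{k_1}$ gives an isomorphism $p_1^*\sigma^*\cM\to p_1^*\cM$ that respects these trivializations. By Rosenlicht's result, it is the inverse image of its restriction to $G\times x$. These restrictions therefore form a descent datum on $\cM$. So $\cM$ and the isomorphism $\cN_{k_1}\simeq p_1^*\cM$ descend to $k$.
\end{proof}

For the converse we must put infinitely many sheaves into one family.

\begin{lem}\label{family}
Assume that $k=k_s$ and that $\Pic(G)$ is infinite. There exist a smooth affine variety $S$, an invertible sheaf on $G\times S$, and two points of $S(k)$ over which its restrictions to $G$ are not isomorphic.
\end{lem}

\begin{proof}
Choose a finite extension $k'/k$, necessarily purely inseparable, such that $G_{k'}$ is rational. By Theorem \ref{gabber}, the kernel $P$ of $\Pic(G)\to\Pic(G_{k'})$ is infinite. Put $B=k[G]$, $K=k(G)$, $B'=B\otimes_kk'$, $K'=K\otimes_kk'$, and let $\{e_i\}$ be a $k$-basis of $k'$.

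Represent an element of $P$ by a fractional ideal $L\subset K$. Then $L\otimes_kk'=uB'$ for some $u=\sum f_ie_i$, with $f_i\in L$. So $L$ is obtained from the module $B'$ by the descent cocycle
\[\gamma=\sum_i(f_i/u)\otimes e_i\in B'\otimes_kk'=B'\otimes_BB'.\]

We claim that the $f_i/u$ lie in a finite dimensional subspace $E\subset B'$ independent of $L$. Let $Y$ be a normal projective completion of $G$ and $Y'$ its normalization in $K'$, which is a completion of $G_{k'}$. Let $v$ be the valuation of a prime divisor of $Y'$ outside $G_{k'}$, let $O'$ be its ring, and let $\varpi$ be a uniformizer of $O=O'\cap K$. Since $K'/K$ is purely inseparable, $O'$ is the integral closure of $O$, hence a finite $O$-module. So $O'\subset\varpi^{-c}\sum Oe_i$ for some $c$. Multiplying $u$ by a power of $\varpi$ does not change $f_i/u$, so we may assume $0\le v(u)<v(\varpi)$. Then $v(f_i/u)\ge-(c+1)v(\varpi)$. The poles of $f_i/u$ on $Y'$ are thus bounded, which proves the claim.

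In the affine space attached to the $k$-vector space $E\otimes_kk'$, let $T$ be the closed subscheme of the elements that satisfy the cocycle identity and map to $1$ under the multiplication $B'\otimes_kk'\to B'$. This map has nilpotent kernel, so the universal cocycle is a unit. By flat descent it defines an invertible sheaf on $G\times T$, whose restrictions over the points of $T(k)$ include all the elements of $P$.

The irreducible components of the closure of $T(k)$ have dense rational points, so they are geometrically integral and generically smooth. By noetherian induction, $T(k)$ is covered by finitely many smooth affine locally closed subvarieties of $T$. One of them is the required $S$.
\end{proof}

\begin{prop}\label{infinite}
If $\Pic(G_{k_s})$ is infinite, some invertible sheaf on a smooth $G$-variety is not $G$-invariant.
\end{prop}

\begin{proof}
The variety $S$, the sheaf and the two points given by Lemma \ref{family} for $G_{k_s}$ are defined over a finite Galois extension $k_1/k$. Put $R=\Res_{k_1/k}S$. Then $R_{k_1}$ is the product of the conjugates of $S$, and the tensor product of the conjugates of the sheaf descends to an invertible sheaf $\cL$ on $G\times R$. By varying a single coordinate we find two points of $R(k_s)$ over which the restrictions of $\cL$ are not isomorphic.

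Let $G$ act on $G\times R$ by left translation on the first factor. If $\tau^*\cL\simeq\cM\boxtimes\cL$, pulling back by $(g,r)\mapsto(g,(1,r))$ gives $\cL\simeq\cM\boxtimes\cL|_{1\times R}$, a contradiction.
\end{proof}

\section{Connectedness, affineness and smoothness}\label{secSmooth}

\begin{prop}\label{smooth}
Let $G$ be an algebraic group. If every invertible sheaf on every regular $G$-variety is $G$-invariant, then $G$ is connected, affine and smooth.
\end{prop}

\begin{proof}
(1) {\it $G$ is connected.} Let $X$ be the scheme of morphisms from the finite \'etale group $\pi_0(G)$ to $\PP^1$, and let $\cL$ be the inverse image of $\cO(1)$ under evaluation at the origin. Over $\bar k$, $X$ is a product of projective lines, which $G(\bar k)$ permutes. A point outside the neutral component changes the class of $\cL$.

(2) {\it $G$ is affine.} A connected algebraic group is an extension of an abelian variety $A$ by an affine group (\cite[IX 2.7]{Raynaud}). If $A\ne0$, an ample sheaf on $A$ is not invariant under all the translations of $A_{\bar k}$.

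(3) {\it $G$ is smooth.} Suppose that it is not, so that $p>1$. There is a finite extension $k'/k$ such that $H=(G_{k'})_{\rm red}$ is a smooth subgroup of $G_{k'}$. The quotient $G_{k'}/H$ is a finite local scheme of length $>1$. Hence there is a non-zero function $z\in k'[G]$, invariant under right translation by $H$, with $z(1)=0$. Let $V\subset k[G]$ be a finite dimensional subrepresentation, for right translation, with $z\in V_{k'}$. The line $k'z$ is not $G_{k'}$-stable, because an identity $z(gg')=z(g)\chi(g')$ would give $z=0$ on taking $g=1$. In particular $\dim V\ge2$.

The coaction sends $z$ to $z\otimes1+\sum z_i\otimes n_i$, with $n_i\in k'[G]$ nilpotent. Therefore, if $q$ is a large power of $p$, the element $z^{q/p}$ of the symmetric algebra $\Sym V_{k'}$ is invariant and is defined over $k$. Put $F=z^q\in\Sym^qV$.

Choose $n\ge1$ and a closed point $y\in\PP^n$ with residue field $k'$. Let $G$ act on $P=\PP(V)\times\PP^n$ through the first factor, where $\PP(V)=\operatorname{Proj}\Sym V$. In $\PP(V)\times y=\PP(V)_{k'}$, consider
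\[Z'=\{z=0\}\ \subset\ Z=\{F=0\}.\]
The subscheme $Z\subset P$ is $G$-stable, and $Z'$ is not. The action lifts to the blow-up $\pi\colon\widetilde P\to P$ of $Z$. Let $E$ be the exceptional divisor and write $\pi^*\operatorname{div}(F)=E+E'$. Both $E$ and $E'$ are effective and stable, so
\[X=\widetilde P-(E\cap E')\]
is a $G$-variety.

Let us describe $X$ over a neighbourhood of a point of $Z'$, on which we trivialize $\cO_{\PP(V)}(1)$. Let $u_1,\dots,u_n$ generate the ideal of $y$ and let $\zeta$ be a function lifting $z$. The ideal $I$ of $Z$ is generated by the regular sequence $u_1,\dots,u_n,\zeta^q$, and
\[F-\zeta^q=(z^{q/p}-\zeta^{q/p})^p\in(u_1,\dots,u_n)^p\subset I^2.\]
So, at a point of $E$, the function $F$ generates $I\cO_{\widetilde P}$ if and only if $\zeta^q$ does. Near $E\cap X$, the variety $X$ is therefore the chart with ring
\[\cO_P[w_1,\dots,w_n]/(u_i-\zeta^qw_i).\]
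Modulo $\zeta$ this is the regular ring $\cO_{Z'}[w_1,\dots,w_n]$. We deduce that $X$ is regular, that $D=\pi^{-1}(Z')\cap X$ is a Cartier divisor, and that $D\to Z'$ is faithfully flat.

Now $X-D=P-Z'$, and $Z'$ has codimension $n+1\ge2$. Hence $H^0(X,\cO(D))$ is spanned over $k$ by the canonical section $s_D$. By hypothesis $\tau^*\cO(D)\simeq\cM\boxtimes\cO(D)$, and the K\"unneth formula gives $\tau^*s_D=m\otimes s_D$ for a section $m$ of $\cM$. So $\tau$ maps $G\times D$ into $D$. Since $\pi$ is equivariant and $G\times D\to G\times Z'$ is faithfully flat, $Z'$ is $G$-stable. This is a contradiction.
\end{proof}

\section{A pairing for commutative groups of exponent $p$}\label{secPairing}

Throughout this section $[k:k^p]=p>1$. Our goal is the following result.

\begin{prop}\label{pairing}
Let $U$ be a smooth, connected, affine and commutative group killed by $p$. If $U$ is not unirational, there exist a smooth variety $S$ and an invertible sheaf on $U\times S$ which is trivial on $0\times S$ and non-trivial on $y\times S_{k_s}$, for all $k_s$-points $y$ of a dense open subset of $U$.
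\end{prop}

Fix $t\in k-k^p$. Each $f\in k_s$ is uniquely written as $f=\sum_{i=0}^{p-1}t^i\lambda_i(f)^p$. The maps $\lambda_i$ are $p^{-1}$-linear, that is, additive with $\lambda_i(e^pf)=e\lambda_i(f)$. We apply them to matrices entry by entry. The map $C=\lambda_{p-1}$ is the Cartier operator, and its fixed points are the logarithmic derivatives $g'/g$, with $g\in k_s^\times$ and $g'=dg/dt$ (\cite{Cartier}).

\begin{lem}\label{presentation}
Let $U$ be a smooth, connected, affine and commutative group killed by $p$, with no direct factor $\Ga$. Then
\[U\simeq\{y\in\Ga^a:\ My=Ny^{(p)}\},\]
where $M,N$ are $b\times a$ matrices of rank $b$ and $Ny^{(p)}\ne0$ for all non-zero $y\in k^a$.
\end{lem}

\begin{proof}
By \cite[B.1.13]{CGP}, $U$ is the zero scheme of an additive polynomial in some variables $x_i$, with non-zero linear part. Taking the powers $x_i^{p^l}$ as new variables, we obtain equations $My=Ny^{(p)}$ in which the rows of $M$ are independent. Choose such a presentation with $a$ minimal.

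If the rows of $N$ were dependent, a combination of the equations would be a non-zero linear equation, and we could eliminate one variable and one equation.

If $Ny^{(p)}=0$ for some non-zero $y\in k^a$, a linear change of variables makes the last column of $N$ zero. The last column of $M$ is then non-zero, since $\Ga$ is not a factor. After row operations, $y_a$ occurs in a single equation, and linearly. Again we could eliminate this variable and this equation.
\end{proof}

Fix such a presentation. Since $Ny^{(p)}=\sum_it^i(\lambda_i(N)y)^{(p)}$, the linear map
\[\Lambda\colon k^a\to(k^b)^p,\qquad y\mapsto(\lambda_i(N)y)_i\]
is injective. Thus $a\le pb$.

\begin{lem}\label{equality}
If $a=pb$, then $U$ is unirational.
\end{lem}

\begin{proof}
The map $\Lambda$ is bijective, and remains so over $k_s$. By Theorem \ref{ros}(1) we may assume $k=k_s$. Then $\mu(y)=Ny^{(p)}$ is a $p$-linear bijection from $k^a$ onto $W=k^b$. The endomorphism $\kappa=M\circ\mu^{-1}$ of $W$ is $p^{-1}$-linear, and $U(k)=\mu^{-1}(W^\kappa)$, where $W^\kappa$ is the set of fixed points.

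Every $p^{-1}$-linear map $W\to k$ is the composite of a unique linear form with $C$. So the formula $\eta\circ\kappa=C\circ\phi(\eta)$ defines a $p$-linear endomorphism $\phi$ of $W^*$. For $m$ large, the span $W_0$ of $\phi^m(W^*)$ is independent of $m$, and $\phi(W_0)$ spans $W_0$. As $k$ is separably closed, $W_0$ has a basis $\xi_1,\dots,\xi_n$ of vectors fixed by $\phi$. The surjection $\xi=(\xi_j)\colon W\to k^n$ satisfies $\xi\kappa=C\xi$. Moreover $\kappa^m$ kills $\ker\xi$, because $\eta\circ\kappa^m=C^m\circ\phi^m(\eta)$ for all $\eta\in W^*$.

Let $\sigma$ be a linear section of $\xi$. If $v\in k^n$ is fixed by $C$, then $\kappa\sigma v-\sigma v\in\ker\xi$, so $\kappa^m\sigma v\in W^\kappa$. Conversely, if $w\in W^\kappa$, then $\xi w$ is fixed by $C$ and $w=\kappa^mw=\kappa^m\sigma\xi w$. Hence
\[U(k)=\Big\{\sum_{j=1}^n\theta_j(g_j'/g_j):\ g_j\in k^\times\Big\},\]
where the components $\theta_j\colon k\to k^a$ of $\mu^{-1}\kappa^m\sigma$ are $q^{-1}$-linear, with $q=p^{m+1}$.

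Each $g\in k$ has the form $g=\sum_{l<q}t^ls_l^q$. The product $g'g^{q-1}$ is then a fixed polynomial $\sum_Ic_I(s^I)^q$ in the $s_l^q$, and
\[\theta_j(g'/g)=\theta_j(g^{-q}g'g^{q-1})=\Big(\sum_lt^ls_l^q\Big)^{-1}\sum_Is^I\theta_j(c_I).\]
Thus there is a morphism from a dense open subset of $\A^{nq}$ to $\A^a$ which maps the $k$-points onto $U(k)$. Rational points are dense in the source and in $U$, so this is a dominant morphism to $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairing}]
If $U=U'\times\Ga$, then $U'$ is not unirational and it suffices to treat $U'$. So we may use the presentation of Lemma \ref{presentation}, and $a<pb$ by Lemma \ref{equality}.

Write the points of $\Ga^{pb}$ as $(c_0,\dots,c_{p-1})$, where the $c_l$ are row vectors of length $b$, and put
\[c=\sum_lt^lc_l^{(p)},\qquad\ell_i=\sum_lc_l\,\lambda_i(t^lN).\]
Then $cN=\sum_it^i\ell_i^{(p)}$. Consider the subgroup of $\Ga^{pb}$ defined by the $a$ equations $\ell_{p-1}=cM$. Their linear part $\ell_{p-1}$ has rank $a$. Indeed, if $y\in k^a$ and $\ell_{p-1}y=0$ identically, then $C(cNy^{(p)})=0$ for all $c\in k^b$, so $Ny^{(p)}=0$ and $y=0$. The neutral component $S$ of this subgroup is therefore smooth and unipotent, of dimension $pb-a>0$.

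On $U\times S$, the functions $x_i=\ell_iy$ satisfy
\[\sum_it^ix_i^p=cNy^{(p)}=cMy=x_{p-1}.\]
By \cite[VI 5.3]{Oesterle}, the subgroup $\{\sum t^ix_i^p=x_{p-1}\}$ of $\Ga^p$ is isomorphic to $(\Res_{k'/k}\Gm)/\Gm$, where $k'=k(t^{1/p})$. We obtain a biadditive morphism
\[\beta\colon U\times S\to(\Res_{k'/k}\Gm)/\Gm.\]

Let us check that $\beta\ne0$. At a non-zero point of $S(k_s)$ we have $c\ne0$, hence $cM\ne0$. The homomorphism $\Phi(y)=My-Ny^{(p)}$ identifies $\Ga^a/U$ with $\Ga^b$. If the linear form $cMy$ vanished on $U_{k_s}$, there would be a polynomial identity $cMy=\sum_{l=0}^md_l\Phi(y)^{(p^l)}$ with $d_m\ne0$. Its terms of degree $p^{m+1}$ give $d_mN^{(p^m)}=0$, which is impossible since $N$ has rank $b$.

Let $\cL$ be the invertible sheaf on $U\times S$ attached to the inverse image under $\beta$ of the $\Gm$-torsor $\Res_{k'/k}\Gm$. It is trivial on $0\times S$. If it is trivial on $y\times S_{k_s}$, then $\beta(y,\cdot)$ lifts to $\Res_{k'/k}\Gm$, that is, to a unit on $S_{k_s\otimes k'}$. Such a unit is constant, so $\beta(y,\cdot)=0$. This condition confines $y$ to a proper closed subset of $U$.
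\end{proof}

\section{The unirationality criterion for algebraic groups}

We can now state and prove the main result.

\begin{thm}\label{main}
Let $k$ be a field of characteristic exponent $p$.
\begin{enumerate}
\item For an algebraic group $G$ over $k$, the following conditions are equivalent:
\begin{enumerate}
\item Every invertible sheaf on every normal $G$-variety is $G$-invariant.
\item Every invertible sheaf on every regular $G$-variety is $G$-invariant.
\item $G$ is smooth, connected and affine, and $\Pic(G_{k_s})$ is finite.
\end{enumerate}
They hold whenever $G$ is unirational.
\item If $[k:k^p]\le p$, these conditions hold if and only if $G$ is unirational.
\item If $[k:k^p]>p$, they hold for a commutative group $G$ of dimension $2$ such that every rational map from $\PP^1$ to $G$ is constant.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Clearly (a) implies (b). Propositions \ref{smooth} and \ref{infinite} show that (b) implies (c), and Proposition \ref{finite} that (c) implies (a). Unirational groups satisfy (c) by Theorem \ref{gabber}.

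(2) If $k$ is perfect, (c) implies unirationality. So assume that $[k:k^p]=p>1$ and that $G$ is smooth, connected and affine, but not unirational. By Corollary \ref{quotient}, $Q=G/G_\uni$ is unipotent and not unirational.

Let $Q^{\rm ab}$ be its largest commutative quotient and $U=Q^{\rm ab}/pQ^{\rm ab}$. Then $U$ is not unirational (compare \cite[\S4]{R4}). Indeed, suppose that it is. The groups $p^iQ^{\rm ab}/p^{i+1}Q^{\rm ab}$ are quotients of $U$, so $Q^{\rm ab}$ is unirational by Theorem \ref{ros}(2). Each successive quotient of the lower central series of $Q$ is generated by the image of a power of $Q^{\rm ab}$ under the iterated commutator, so it is unirational too. By Theorem \ref{ros}(2) again, $Q$ is unirational, a contradiction.

Let $\cL$ be the sheaf on $U\times S$ given by Proposition \ref{pairing}, and let $G$ act by translation on the factor $U$. For a general $g\in G(k_s)$, the sheaf $\tau_g^*\cL_{k_s}$ is non-trivial on $0\times S_{k_s}$, whereas $\cL_{k_s}$ is trivial there. So (a) fails.

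(3) Choose $p$-independent elements $t_1,t_2\in k$ and derivations $\partial_1,\partial_2$ of $k$ with $\partial_it_j=\delta_{ij}$. They extend to $k_s$. Let $q\ge3$ be a power of $p$ and put
\[G=\{x_0=x_0^q+t_1x_1^q+t_2x_2^q\}\subset\Ga^3.\]
For $q=p$, hypersurfaces of this shape appear as non-unirational varieties in \cite{Kollar} and \cite{OgS}. In checking the two required properties we may assume $k=k_s$.

Over $k(t_1^{1/q},t_2^{1/q})$, the functions $x_0+t_1^{1/q}x_1+t_2^{1/q}x_2$ and $x_2$ identify $G$ with $\Ga^2$. So $G$ is smooth and connected, and taking norms shows that $\Pic(G)$ is torsion. The closure $\overline G\subset\PP^3$ has equation
\[\Phi=x_0^q+t_1x_1^q+t_2x_2^q-x_0x_3^{q-1}=0.\]
At a point at infinity, $x_1$ or $x_2$ is non-zero. Letting $\partial_i$ act on the coefficients, we have $\partial_i\Phi=x_i^q$, so the local equation is not in the square of the maximal ideal. Thus $\overline G$ is regular, and $\Pic(\overline G)\to\Pic(G)$ is surjective. As for any surface in $\PP^3$, $H^1(\overline G,\cO)=0$. Hence $\Pic(\overline G_{\bar k})$ equals the N\'eron--Severi group, which is finitely generated (\cite[XIII 5.1]{SGA6}), and it contains $\Pic(\overline G)$. Therefore $\Pic(G)$ is finite, and (c) holds.

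Now let $x_0,x_1,x_2\in k(s)$ satisfy the equation of $G$. Extend $\partial_i$ by $\partial_is=0$. Then $\partial_ix_0=x_i^q$ for $i=1,2$. Suppose that, at some closed point of $\PP^1$, the larger of the pole orders of $x_1$ and $x_2$ is $m>0$. By the equation, $x_0$ has a pole of order at most $m$ there. The derivations preserve the local ring, so they raise pole orders by at most one. Hence $qm\le m+1$, which is absurd. So $x_1$ and $x_2$ are constant, and then so is $x_0$.
\end{proof}

\begin{cor}
Over a perfect field, an algebraic group $G$ is smooth, connected and affine if and only if every invertible sheaf on every smooth $G$-variety is $G$-invariant.
\end{cor}

\begin{rem}
By \cite[Thm. 6.1(2)]{SSS}, affineness can be tested on any one smooth variety with a faithful action. Unirationality cannot: every affine group acts faithfully on an affine space, where all invertible sheaves are trivial. This is why the proof has to construct a suitable variety.
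\end{rem}

\section{Descent from the relative perfection}\label{secRP}

In the last two sections $[k:k^p]=p>1$ and $t\in k-k^p$.

For a smooth affine $k$-scheme $X$, let $X_1$ be its Weil restriction along the Frobenius of $k$. It is smooth and affine, and comes with a canonical morphism $\pi\colon X_1\to X$. Over an open subset of $X$ with \'etale coordinates $x_1,\dots,x_d$, this morphism is the base change of
\[\A^{pd}\to\A^d,\qquad x_j=\sum_{i=0}^{p-1}t^iy_{ij}^p.\]
Put $X_{m+1}=(X_m)_1$. The {\it relative perfection} of $X$ is $X^\RP=\varprojlim X_m$. It is universal among the schemes mapping to $X$ that are relatively perfect, that is, whose relative Frobenius over $k$ is an isomorphism (\cite[\S1]{Kato}, \cite[\S2]{OS}). In particular, $X^\RP(k_s)=X(k_s)$.

For a reduced scheme $X$, put $\nu_n(X)=H^0(X,\cO^\times/(\cO^\times)^{p^n})$. This is the group of invertible sheaves with a trivialization of their $p^n$-th power. So it is the same for the Zariski and \'etale topologies, it commutes with the limit above, and there is an exact sequence
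\begin{equation}\label{kummer}
\cO(X)^\times\to\nu_n(X)\to\Pic(X).
\end{equation}
If $X$ is smooth, $d\log$ identifies $\nu_1(X)$ with the closed absolute $1$-forms fixed by the Cartier operator. This follows from Cartier's theorem for the function field \cite{Cartier}, since $X$ is locally factorial and $d\log f$ is regular only if $p$ divides $\operatorname{div}f$.

\begin{prop}\label{descent}
For a smooth affine scheme $X$, the map $\nu_n(X)\to\nu_n(X^\RP)$ is bijective.
\end{prop}

\begin{proof}
It suffices to show that $\nu_n\to\pi_*\nu_n$ is an isomorphism of Zariski sheaves on $X$. The exact sequences $0\to\nu_{n-1}\to\nu_n\to\nu_1\to0$ and the left exactness of $\pi_*$ reduce this to $n=1$. We may assume that $X$ is connected and has \'etale coordinates $x_j$.

Let $\partial_t,\partial_j$ be the derivations of $\cO(X)$ dual to the basis $dt,dx_j$. Let $\partial$ be the derivation of $\cO(X_1)$ with $\partial t=1$ and $\partial y_{ij}=0$. The subring $J=\cO(X)[y_{ij}^p: i\ge1]$ of $\cO(X_1)$ is a polynomial ring over $\cO(X)$, and it contains $k\cdot\cO(X_1)^p$. By a triangular change of variables, it is also the polynomial ring in the elements $x_{j,l}=\partial^lx_j$, for $1\le l\le p-1$. On $J$ we have
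\[\partial=\partial_t+\sum_j\sum_{l=0}^{p-2}x_{j,l+1}\,\delta_{j,l},\]
where $\partial_t$ and $\delta_{j,0}=\partial_j$ act on the coefficients and $\delta_{j,l}=\partial/\partial x_{j,l}$ for $l\ge1$. Since $\pi^*dx_j=x_{j,1}dt$, the map $\pi^*$ is injective on $1$-forms, hence on $\nu_1$.

Let $\omega=f\,dt+\sum g_{ij}dy_{ij}$ be an element of $\nu_1(X_1)$. Over $k'=k(t^{1/p})$, the scheme $X_1$ is the product of an affine space and a smooth $k'$-scheme $X'$ with \'etale coordinates $w_j=\sum_it^{i/p}y_{ij}$. Units and invertible sheaves on this product come from $X'$. Hence the relative form $\sum g_{ij}dy_{ij}$ is a combination of the $dw_j$, that is, $g_{ij}=t^{i/p}g_{0j}$. As the $g_{ij}$ are defined over $k$, they all vanish.

Thus $\omega=f\,dt$. Since $\omega$ is closed, $f\in k\cdot\cO(X_1)^p\subset J$. Since it is fixed by the Cartier operator,
\begin{equation}\label{cartier}
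\partial^{p-1}f+f^p=0.
\end{equation}
Give $x_{j,l}$ the weight $l$, so that $\partial$ raises weights by at most one. If the highest weight in $f$ is $w$, then \eqref{cartier} gives $pw\le w+p-1$, so $w\le1$. Hence $f=a+\sum b_jx_{j,1}$ with $a,b_j\in\cO(X)$. This means that $\omega=\pi^*\eta$, where $\eta=a\,dt+\sum b_jdx_j$.

It remains to see that $\eta\in\nu_1(X)$. The relations $[\delta_{j,l},\partial]=\delta_{j,l-1}$, for $l\ge1$, give
\[\delta_{j,p-1}\partial^{p-1}=\sum_{l=0}^{p-1}\binom{p-1}{l}\partial^l\delta_{j,l}.\]
Applying $\delta_{j,p-1}$ to \eqref{cartier}, we obtain
\[0=\delta_{j,0}f-\partial b_j=(\partial_ja-\partial_tb_j)+\sum_i(\partial_jb_i-\partial_ib_j)\,x_{i,1}.\]
So $\eta$ is closed. It is fixed by the Cartier operator, because this operator commutes with the injective map $\pi^*$.
\end{proof}

\section{Description of the largest unirational subgroup}

\begin{thm}\label{uni}
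Assume $[k:k^p]=p>1$. Let $G$ be a smooth, connected and affine group such that $G/G_\uni$ has nilpotency class less than $p$; for instance, $G$ is commutative or $\dim G/G_\uni<p$. There exist a smooth affine $G$-variety $X$ and an invertible sheaf $\cL$ on $X$ such that
\[G_\uni(k_s)=\{g\in G(k_s):\ \tau_g^*\cL_{k_s}\simeq\cL_{k_s}\}.\]
Consequently, $G_\uni$ is the largest smooth subgroup of $G$ leaving invariant every invertible sheaf on every normal $G$-variety.
\end{thm}

We need the following duality theorem (\cite[Prop. 3.5]{Suzuki}, based on \cite{Kato}; see \cite[\S2]{OS}). Regard $\nu_\infty=\varinjlim\nu_n$ as an \'etale sheaf on relatively perfect $k$-schemes.

{\sl Let $Q$ be a smooth commutative unipotent group which does not contain $\Ga$. Then ${\mathcal H}om(Q^\RP,\nu_\infty)=S^\RP$ for a smooth commutative unipotent group $S$, and the natural map $Q^\RP\to{\mathcal H}om(S^\RP,\nu_\infty)$ is an isomorphism.}

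\begin{proof}[Proof of Theorem \ref{uni}]
The unipotent group $Q=G/G_\uni$ has class less than $p$, and its exponent is a power of $p$. By Lazard's correspondence \cite{Lazard}, a fixed word $x+y=xy[x,y]^{-1/2}\cdots$ defines a commutative group law on $Q(k_s)$, with the same origin and the same powers. By density it defines a commutative unipotent group $Q^+$ with underlying pointed variety $Q$. By Corollary \ref{quotient}, $Q^+$ does not contain $\Ga$. Let $S$ be the group attached to $Q^+$ by duality.

The group $S$ is connected, as observed in \cite{OS}. Otherwise $S_{k_s}$ would have a quotient ${\mathbb Z}/p$, and duality would give a non-zero homomorphism $\Gm^\RP\to\nu_1\hookrightarrow(Q^+)^\RP$ over $k_s$. The corresponding non-constant morphism $\Gm^\RP\to Q_{k_s}$ would factor through one of the iterated Weil restrictions of $\Gm$. These are open subsets of affine spaces, so this contradicts Corollary \ref{quotient}.

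The duality pairing is an element of $\nu_n((Q\times S)^\RP)$ for some $n$. By Proposition \ref{descent} it comes from an element $\beta\in\nu_n(Q\times S)$. Let $\cL$ be its image in the Picard group of $X=Q\times S$. For $y\in Q(k_s)$, the restriction $\beta_y\in\nu_n(S_{k_s})$ vanishes at the origin of $S$. By duality and Proposition \ref{descent}, $\beta_y=0$ if and only if $y=1$. The units of $S_{k_s}$ are constant, so \eqref{kummer} shows that $\cL$ is trivial on $y\times S_{k_s}$ if and only if $y=1$.

Let $G$ act on $X$ by left translation on $Q$. Then $G_\uni$ acts trivially. Conversely, let $g\in G(k_s)$ satisfy $\tau_g^*\cL_{k_s}\simeq\cL_{k_s}$. Restricting to $1\times S_{k_s}$, we see that $g$ maps to $1$ in $Q$. This proves the equality.

Finally, a smooth subgroup leaving $\cL$ invariant has its $k_s$-points in $G_\uni$, so it is contained in $G_\uni$. By Theorem \ref{main}(1), $G_\uni$ itself leaves invariant every invertible sheaf on every normal $G$-variety.
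\end{proof}

\begin{thebibliography}{99}

\bibitem{Achet} R. Achet, {\it Picard group of unipotent groups, restricted Picard functor}, preprint (2019).

\bibitem{Borel} A. Borel, {\it Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Brion2} M. Brion, {\it Algebraic group actions on normal varieties}, arXiv:1703.09506.

\bibitem{Cartier} P. Cartier, {\it Questions de rationalit\'e des diviseurs en g\'eom\'etrie alg\'ebrique}, Bull. Soc. Math. France 86 (1958), 177--251.

\bibitem{CGP} B. Conrad, O. Gabber, G. Prasad, {\it Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem{Kato} K. Kato, {\it Duality theories for the $p$-primary \'etale cohomology I}, in: Algebraic and topological theories, Kinokuniya, 1986, 127--148.

\bibitem{Kollar} J. Koll\'ar, {\it Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu 1 (2002), 467--476.

\bibitem{Lazard} M. Lazard, {\it Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 101--190.

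\bibitem{Oesterle} J. Oesterl\'e, {\it Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984), 13--88.

\bibitem{OgS} K. Oguiso, S. Schr\"oer, {\it Unirationality and geometric unirationality for hypersurfaces in positive characteristics}, preprint (2020).

\bibitem{OS} O. Overkamp, T. Suzuki, {\it Existence of global N\'eron models beyond semi-abelian varieties}, arXiv:2310.14567.

\bibitem{Raynaud} M. Raynaud, {\it Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

\bibitem{R1} Z. Rosengarten, {\it Translation-invariant line bundles on linear algebraic groups}, J. Algebraic Geom. 30 (2021), 433--455.

\bibitem{R2} Z. Rosengarten, {\it Picard groups of algebraic groups and an affineness criterion}, C. R. Math. 361 (2023), 559--564.

\bibitem{R3} Z. Rosengarten, {\it Rigidity and unirational groups}, arXiv:2307.04649.

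\bibitem{R4} Z. Rosengarten, {\it Extensions of unirational groups}, arXiv:2510.00391.

\bibitem{Rosenlicht} M. Rosenlicht, {\it Toroidal algebraic groups}, Proc. Amer. Math. Soc. 12 (1961), 984--988.

\bibitem{SSS} C. Sancho de Salas, F. Sancho de Salas, J.B. Sancho de Salas, {\it An affineness criterion for algebraic groups and applications}, arXiv:1802.05901.

\bibitem{SGA6} P. Berthelot, A. Grothendieck, L. Illusie, {\it Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch (SGA 6)}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem{Suzuki} T. Suzuki, {\it Class field theory, Hasse principles and Picard--Brauer duality for two-dimensional local rings}, arXiv:2210.01396.

\end{thebibliography}

\end{document}
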